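\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\supp}{\operatorname{supp}}
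\newcommand{\diver}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}

\title[All-time ill-posedness for Euler in $W^{k,1}$]
{Ill-Posedness of the Euler Flow in $W^{k,1}(\mathbb R^d)$
at Every Time and in Every Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{35Q31, 35B30, 35R25, 42B15, 76B03}
\keywords{Euler equations, endpoint Sobolev space, strong ill-posedness,
Ornstein's non-inequality, geometric optics}

\begin{document}

\begin{abstract}
We prove that the incompressible Euler equations on $\mathbb R^d$ do not
propagate $W^{k,1}$ regularity, for any integers $d\ge2$ and $k\ge2$.  Take
any datum in $W^{k,1}$, assumed also to lie in a Besov well-posedness class
when $k\le d$, and any nonempty open set.  After a generic perturbation
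supported in the closure of that set, the solution fails to be in $W^{k,1}$
at every nonzero time of its existence and near every particle issued from
the set.  In particular, there are arbitrarily small compactly supported
data in $W^{3,1}(\mathbb R^2)$ whose global solutions are outside $W^{3,1}$
for all $t\ne0$.  When $d\ge3$ the vorticity itself leaves $W^{k-1,1}$.
Hence the three-dimensional vorticity equation is strongly ill-posed in
$W^{3,1}(\mathbb R^3)$, which answers a question of Danchin and Jeong.  The
proof uses geometric optics, a martingale profile that amplifies on a whole
time interval at once, and an analyticity argument that removes all
exceptional times.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

\subsection{The endpoint problem for velocity and vorticity}

An ideal incompressible fluid filling $\R^d$, $d\ge2$, obeys
\begin{equation}\label{eq:euler}
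 \partial_tu+u\cdot\nabla u+\nabla P=0,
 \qquad \diver u=0,
 \qquad u|_{t=0}=u_0.
\end{equation}
We write $\omega=Du-(Du)^T$ for the vorticity and $\Phi_t$ for the flow map.

Bourgain and Li showed that \eqref{eq:euler} is strongly ill-posed in the
critical spaces $W^{1+d/p,p}$, $1<p<\infty$ \cite{BL1}, and in the integer
spaces $C^k$ \cite{BL2}; see also Elgindi and Masmoudi \cite{EM}.  The
endpoint $p=1$ is different.  The space $W^{d+1,1}$ embeds in a class where
the problem is locally well-posed, so a unique Lipschitz solution exists.
The question is whether its top derivatives remain integrable.

For the vorticity there are positive results.  Cozzi and Harrison \cite{CH}
propagated $\omega\in W^{2,1}(\R^2)$ for a short time.  Danchin and Jeong
\cite{DJ} did so globally, and also propagated $\omega\in W^{3,1}(\R^3)$ for
axisymmetric flows without swirl.  They left two problems open: the velocity
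in $W^{d+1,1}(\R^d)$, and the vorticity in $W^{3,1}(\R^3)$ without symmetry.

Ban, Guo, and Zhang \cite{BGZ} proved ill-posedness for the first problem
when $d=2$.  Near any smooth compactly supported field they construct a
compactly supported datum whose solution is not in $L^\infty(0,T;W^{3,1})$
for any $T>0$.  They also show that for a generic datum, with no condition
on its support, $u(t)\notin W^{3,1}$ on a residual set of times containing
the positive rationals.  Cozzi, Harrison, and Radke \cite{CHR} adapted their
method to the surface quasi-geostrophic equation in $W^{k,1}(\R^2)$,
$k\ge3$.

The compactly supported theorem of \cite{BGZ} does not exhibit a time at
which the solution is outside $W^{3,1}$, and the generic theorem allows the
set of such times to have measure zero.  Neither locates the loss in space.
We show that the loss occurs at all times and in all places, for all orders
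and dimensions, and we settle the second problem of \cite{DJ}.

\subsection{Main results}

Throughout, $p=2d$, and $\cY$ is the space of divergence-free fields in
$B^{1+d/p}_{p,1}(\R^d)=B^{3/2}_{p,1}(\R^d)$.  A datum $u_0\in\cY$ generates
a unique solution on a maximal open interval $I(u_0)\ni0$, and $I(u_0)=\R$
when $d=2$; see Proposition~\ref{prop:flow}.  For an open set $\cO$, put
\[
 \cX^k=W^{k,1}(\R^d;\R^d)\cap\cY,
 \qquad
 \cX^k(\cO)=\{v\in\cX^k:\supp v\subset\overline{\cO}\}.
\]
If $k\ge d+1$, then $\cX^k$ is simply $W^{k,1}_\sigma(\R^d)$, the space of
divergence-free $W^{k,1}$ fields.  If $k\le d$, it is a dense subspace of
$W^{k,1}_\sigma$ on which the flow is defined.

\begin{theorem}[Loss at every time and in every ball]
\label{thm:main}
Let $d\ge2$ and $k\ge2$ be integers, let $\bar u_0\in\cX^k$, and let
$\cO\subset\R^d$ be a nonempty open set.  There is a dense $G_\delta$ subset
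$\cG$ of $\bar u_0+\cX^k(\cO)$ such that, for every $u_0\in\cG$, every
$t\in I(u_0)\setminus\{0\}$, and every open set $U$ meeting $\Phi_t(\cO)$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
 \item $D^ku(t)$ is not a finite measure on $U$, and so
 $u(t)\notin W^{k,1}(U)$;
 \item if $d\ge3$, then $D^{k-1}\omega(t)$ is not a finite measure on $U$,
 and so $\omega(t)\notin W^{k-1,1}(U)$.
\end{enumerate}
\end{theorem}

Taking $\cO$ to be a ball or the whole plane gives the next statement.  Its
case $k=3$ strengthens both Theorem~1.1 and Theorem~7.1 of \cite{BGZ}.

\begin{corollary}[The planar velocity]
\label{cor:plane}
Let $k\ge3$, $\bar u_0\in W^{k,1}_\sigma(\R^2)$, and $\delta>0$, and let $B$
be any ball.  There is $u_0\in W^{k,1}_\sigma(\R^2)$ with
\[
 \supp(u_0-\bar u_0)\subset\overline B,
 \qquad \|u_0-\bar u_0\|_{W^{k,1}}<\delta,
 \qquad u(t)\notin W^{k,1}(\R^2)\quad\text{for all }t\ne0.
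\]
For a dense $G_\delta$ set of data in $W^{k,1}_\sigma(\R^2)$, one has
$u(t)\notin W^{k,1}(U)$ for all $t\ne0$ and all nonempty open sets $U$.
\end{corollary}

\begin{corollary}[The three-dimensional vorticity]
\label{cor:vorticity}
There are arbitrarily small data $u_0\in W^{4,1}_\sigma(\R^3)$, supported in
the closed unit ball, such that $\omega(t)\notin W^{3,1}(\R^3)$ for all
$t\in I(u_0)\setminus\{0\}$.  For a dense $G_\delta$ set of divergence-free
initial vorticities in $W^{3,1}(\R^3)$, one has
$\omega(t)\notin W^{3,1}(U)$ for all $t\in I(u_0)\setminus\{0\}$ and all
nonempty open sets $U$.
\end{corollary}

\begin{remark}[Optimality and scope]
None of the ranges in Theorem~\ref{thm:main} can be enlarged.  Part~(i) is
false for $k\le1$, since $u(t)\in C^1$.  Part~(ii) is false for
$(d,k)=(2,3)$, by \cite{DJ}.  If $\bar u_0=0$, then $u(t)$ is harmonic
outside $\Phi_t(\overline\cO)$, so this set is exactly where $u(t)$ is not
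locally in $W^{k,1}$.  We do not measure the size of the loss on a finer
scale of spaces, and we say nothing about non-Lipschitz weak solutions with
$W^{1,1}$ data.
\end{remark}

\subsection{The endpoint mechanism and the exceptional times}

A small wave $be^{\ii\lambda\xi\cdot x}$ placed near a particle evolves by
geometric optics \cite{FV,LH}.  Its $k$th derivatives are initially a
multiple of $b\otimes\xi^{\otimes k}$.  At time $t$, the derivatives we wish
to estimate are described by another tensor $Y(\xi,b)(t)$.  By the principle
behind Ornstein's non-inequality \cite{Or}, an $L^1$ bound can hold only if
$Y$ is a linear function of $b\otimes\xi^{\otimes k}$.  For the planar
velocity, this obstruction was found in \cite{BGZ} and exploited through the
theorem of Bonami and Poornima \cite{BP}.  We also take from \cite{BGZ} the
use of a lower-semicontinuous total variation in a category argument.  Three
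further ingredients are needed.

First, a profile obtained from a nonmultiplier theorem is adapted to one
time.  It works on an interval that may shrink as the gain grows, so
covering a fixed interval by such profiles may cost more than it yields.  We
instead fix one linear relation among the input tensors, and call the
corresponding combination of outputs its \emph{defect}.  We then build a
profile from a martingale that does not depend on the flow.  At each time
its gain is at least a large multiple of the defect.  The martingale comes
from the convexity argument of Kirchheim and Kristensen \cite{KK}; related
constructions appear in \cite{CFM,KSW}.

Second, the defect may vanish at some times.  In the plane this happens
whenever the deformation of the particle returns to a rotation.  Adding a
wave acts on the history of a particle by an explicit analytic flow.  Using
these flows we show that the defects never all vanish to infinite order.  A
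very small perturbation of the datum then lowers the order of vanishing by
one, on a whole time interval.

Third, when $d\ge3$, we show that linearity of the vorticity symbol at a
particle with vorticity of rank two would contradict Liouville's formula for
the wave system.  This is the source of part~(ii).

\subsection{Proof architecture and parameter order}

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.6em]
 \item Section~\ref{sec:prelim} fixes the flow and introduces particle
 histories.
 \item Section~\ref{sec:amplifier} defines the defects, proves that they
 vanish to finite order, and constructs the martingale.  It involves no
 partial differential equation.
 \item Section~\ref{sec:waves} realizes finite sums of waves in the Euler
 flow.
 \item Section~\ref{sec:inflation} lowers the order of vanishing and proves
 norm inflation on time intervals.
 \item Section~\ref{sec:condensation} completes the proofs.  Two local
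 estimates are proved in Appendix~\ref{app:local}.
\end{enumerate}
In the inflation step, the size $\delta$ of the perturbation, the gain $R$,
the lacunarity $\Lambda$, and the frequency $\lambda$ are chosen in the order
\[
 \delta\longrightarrow R\longrightarrow\text{martingale}
 \longrightarrow\Lambda\longrightarrow\lambda.
\]
The perturbation has Lipschitz norm $O(\lambda^{1-k})$.  Since $\lambda$ is
chosen last, the nonlinearity is negligible for every $k\ge2$.

\section{Preliminaries and particle histories}
\label{sec:prelim}

\subsection{Conventions and the canonical flow}

Our matrix conventions are
\[
 (Du)_{ij}=\partial_ju_i,
 \qquad (a\otimes b)y=(b\cdot y)a,
 \qquad a\wedge b=a\otimes b-b\otimes a,
\]
and the divergence of a matrix is taken along rows.  Tensors carry the
Euclidean norm.  The Leray projector is $\mathbb P$, and $\Pi_\xi$ is the
orthogonal projection of $\R^d$ onto $\xi^\perp$.  For a tensor-valued
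distribution $\mu$ and an open set $U$, put
\[
 |\mu|(U)=\sup\{\langle\mu,\varphi\rangle:
 \varphi\in C_c^\infty(U),\ |\varphi|\le1\}\in[0,\infty].
\]
This number is finite if and only if $\mu$ is a finite measure on $U$.

The space $\cY$ embeds in $W^{1,p}$, and its elements have bounded,
uniformly continuous gradients.  With $r=d/(d-1)$, one has
$W^{1,1}\hookrightarrow L^{r,1}$ \cite{Al}.  Bernstein's inequality and real
interpolation give
$L^{r,1}\hookrightarrow B^{d/p-d/r}_{p,1}=B^{3/2-d}_{p,1}$.  Therefore
\begin{equation}\label{eq:embedding}
 W^{d,1}\hookrightarrow B^{1/2}_{p,1},
 \qquad W^{d+1,1}\hookrightarrow B^{3/2}_{p,1},
\end{equation}
and $\cX^k=W^{k,1}_\sigma$ for $k\ge d+1$, as claimed.

\begin{proposition}[Canonical flow]
\label{prop:flow}
For each $u_0\in\cY$, the equation $\partial_tu+\mathbb P(u\cdot\nabla u)=0$
has a unique solution $u\in C(I(u_0);\cY)$ on a maximal open interval.  If
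$[0,T]\subset I(u_0)$, then the same inclusion holds for all data in a
$\cY$-neighborhood of $u_0$, and the solution map is continuous from this
neighborhood to $C([0,T];\cY)$.  If also $u_0\in W^{m,p}$ for all $m$, then
$u\in L^\infty(0,T;W^{m,p})$ for all $m$.  If $d=2$, then $I(u_0)=\R$.
\end{proposition}

This is \cite[Theorem~1.1]{GLY}, applied on finitely many consecutive time
intervals, together with the global result of Vishik \cite{Vi}.  Write
$F(t,q)=D\Phi_t(q)$.  Convergence of data in $\cY$ implies uniform
convergence of $\Phi$, $\Phi^{-1}$, and $F$ on $[0,T]\times\R^d$.  Cauchy's
formula
\begin{equation}\label{eq:cauchy}
 F(t,q)^T\,\omega(t,\Phi_t(q))\,F(t,q)=\omega_0(q)
\end{equation}
holds for smooth solutions, and hence for all data in $\cY$ by
approximation.

\subsection{Locally smooth data}

The background in Theorem~\ref{thm:main} may be rough.  The following two
lemmas, proved in Appendix~\ref{app:local}, allow us to work with data that
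are smooth where the perturbation is placed.

\begin{lemma}[Local smoothing]
\label{lem:smoothing}
Let $u_0\in\cX^k$ and let $B\Subset\cO$ be a ball.  There are arbitrarily
small $v\in\cX^k(\cO)$ such that $u_0+v$ is smooth near $\overline B$.
\end{lemma}

\begin{lemma}[Local propagation of smoothness]
\label{lem:local}
Let $B\Subset B'$ be balls.  Suppose that $u_0\in\cY$ is smooth near
$\overline{B'}$ and that $[0,T]\subset I(u_0)$.  For each integer $m\ge2$,
\[
 \sup_{0\le t\le T}\|u(t)\|_{W^{m,p}(\Phi_t(B))}
 \le C\bigl(1+\|u_0\|_{W^{m,p}(B')}\bigr),
\]
where $C$ depends only on $d,m,T,B,B'$ and an upper bound for
$\|u\|_{C([0,T];\cY)}$.
\end{lemma}

Suppose that $u_0$ is smooth near $\overline B$.  By Lemma~\ref{lem:local}
and interpolation, all spatial derivatives of $u$ are continuous near the
tube $\{(t,\Phi_t(q)):0\le t\le T,\ q\in\overline B\}$.  Thus $\Phi_t(q)$ is
smooth in $q$ near $\overline B$, and its $q$-derivatives are $C^1$ in $t$.

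\subsection{Histories and waves}

Fix $T>0$.  A \emph{history} is a pair $h=(\Omega,G)$, where $\Omega$ is a
skew-symmetric $d\times d$ matrix and $G$ is a continuous path of positive
definite symmetric matrices on $[0,T]$.  Histories form an open subset $\cH$
of a Banach space, with the supremum norm.  If $[0,T]\subset I(u_0)$, the
history of the particle $q$ is
\[
 h(q)=\bigl(\omega_0(q),\,F(\cdot,q)^TF(\cdot,q)\bigr).
\]
It is continuous in $(u_0,q)\in\cY\times\R^d$, and it is smooth in $q$
wherever $u_0$ is smooth.

A \emph{wave} is a pair $(\xi,b)\in\R^d\times\R^d$ with $\xi\ne0$ and
$b\perp\xi$.  Given a history and a wave, let
$z=z_h(\cdot\,;\xi,b):[0,T]\to\xi^\perp$ solve
\begin{equation}\label{eq:z}
 \Pi_\xi(G\dot z+\Omega z)=b,
 \qquad z(0)=0.
\end{equation}
This is the Lagrangian form of geometric optics used by Preston \cite{Pr}.
The operator $G_\xi=\Pi_\xi G|_{\xi^\perp}$ is positive definite, so
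\eqref{eq:z} is a regular linear ODE.  As an element of $C^1([0,T])$, the
solution is linear in $b$ and jointly continuous in $(h,\xi,b)$, and it
depends on $\xi$ only through the line $\R\xi$.  It is real-analytic in $h$,
because the left side of \eqref{eq:z} defines an invertible operator
$\{z\in C^1:z(0)=0\}\to C^0$ that depends linearly on $h$.

\section{The endpoint amplifier}
\label{sec:amplifier}

\subsection{Relations and their defects}

Set
\[
 \cT u=
 \begin{cases}
  D^ku,&d=2,\\
  D^{k-1}\omega,&d\ge3.
 \end{cases}
\]
To prove Theorem~\ref{thm:main} it suffices to show that
$|\cT u(t)|(U)=\infty$.  We shall see that $\cT$ responds to a wave through
the tensor
\begin{equation}\label{eq:Y}
 Y_h(\xi,b)(t)=
 \begin{cases}
  \dot z(t)\otimes\xi^{\otimes k},&d=2,\\
  \bigl((b-\Omega z(t))\wedge\xi\bigr)\otimes\xi^{\otimes(k-1)},&d\ge3.
 \end{cases}
\end{equation}
It is linear in $b$, and $Y_h(c\xi,b)=c^kY_h(\xi,b)$ for all real $c\ne0$.

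A \emph{relation} is a finite family of waves $(\xi_j,b_j)_{j=0}^m$ in
$\Z^d\times\Z^d$ such that
\begin{equation}\label{eq:relation}
 \sum_{j=0}^mb_j\otimes\xi_j^{\otimes k}=0.
\end{equation}
Its \emph{defect} is the real-analytic map
\[
 Q:\cH\to C\bigl([0,T];(\R^d)^{\otimes(k+1)}\bigr),
 \qquad Q(h)=\sum_{j=0}^mY_h(\xi_j,b_j).
\]
Let $\sQ_0$ be the countable set of all defects.

\begin{lemma}[Model histories]
\label{lem:model}
Let $h=(\Omega,G)\in\cH$ and $0<t\le T$.  Suppose that either
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
 \item $d=2$ and $G(t)$ is not a multiple of the identity, or
 \item $d\ge3$ and $\Omega=e_2\wedge e_1$.
\end{enumerate}
Then $Q(h)(t)\ne0$ for some $Q\in\sQ_0$.
\end{lemma}

\begin{proof}
Assume that all defects vanish at $(h,t)$.  Let $(\xi(s),b(s))$, $s\in\Z$,
be integer waves depending affinely on $s$.  Then
$b(s)\otimes\xi(s)^{\otimes k}$ is a polynomial of degree at most $k+1$.
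Each of its finite differences of order $k+2$ gives a relation, once the
binomial coefficients are absorbed in the vectors $b$.  It follows that
\begin{equation}\label{eq:polynomial}
 s\longmapsto Y_h(\xi(s),b(s))(t)\quad\text{is a polynomial on }\Z.
\end{equation}

\emph{Case \textup{(a)}.}
Since $\xi^\perp$ is a line, $\Pi_\xi\Omega z=0$, and so
$\dot z=|b|^2b/(b\cdot Gb)$ for $b\ne0$.  Take $\xi=(s,1)$ and $b=(1,-s)$.
The component $\dot z_1\xi_2^k$ of $Y_h$ equals $|b|^2/(b\cdot G(t)b)$.  It
is bounded in $s$, hence constant by \eqref{eq:polynomial}.  This forces
$G(t)$ to be a multiple of the identity, a contradiction.

\emph{Case \textup{(b)}.}
Let $z'$ be the orthogonal projection of $z$ onto
$\R^3=\operatorname{span}(e_1,e_2,e_3)$, so that $\Omega z=e_3\times z'$.
If $\xi,b\in\R^3$, then $z'\perp\xi$ and
$(e_3\times z')\times\xi=\xi_3z'$.  Identify wedge products in $\R^3$ with
cross products, and set the last $k-1$ indices of $Y_h$ equal to $3$.  When
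$\xi_3=1$, the resulting component is $b\times\xi-z'(t)$.

Take $b=e_1$ and $\xi=e_3+se_2$.  By \eqref{eq:polynomial}, the vector
$z'(t;e_3+se_2,e_1)$ is a polynomial in $s$.  It tends to $z'(t;e_2,e_1)$ as
$s\to\infty$, so it is constant, and
\[
 z'(t;e_3,e_1)=z'(t;e_2,e_1).
\]
This vector is orthogonal to $e_3$ and to $e_2$, so it equals $c_1e_1$.
Since $\Pi_{e_2}\Omega\Pi_{e_2}=0$, equation \eqref{eq:z} with $\xi=e_2$
gives
\[
 c_1=\int_0^te_1\cdot G_{e_2}(\tau)^{-1}e_1\dd\tau>0.
\]
Exchanging $e_1$ and $e_2$ gives $z'(t;e_3,e_2)=c_2e_2$ with $c_2>0$.

Now fix $\xi=e_3$.  The range of $\Omega$ lies in $e_3^\perp$, so
$\mathsf W(\tau)b=b-\Omega z(\tau;e_3,b)$ defines an operator on
$e_3^\perp$.  By \eqref{eq:z},
\[
 \dot{\mathsf W}=-\Omega G_{e_3}^{-1}\mathsf W,
 \qquad \mathsf W(0)=I.
\]
The product of a skew-symmetric and a symmetric operator has trace zero.
Liouville's formula therefore gives $\det\mathsf W(t)=1$.  On the other
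hand, $\mathsf W(t)-I$ has range in $\operatorname{span}(e_1,e_2)$, and
\[
 \mathsf W(t)e_1=e_1-c_1e_2,
 \qquad \mathsf W(t)e_2=e_2+c_2e_1.
\]
Thus $\det\mathsf W(t)=1+c_1c_2>1$, a contradiction.
\end{proof}

\subsection{Wave flows and finite order of vanishing}

For a wave $(\xi,b)$ and $\eps\in\R$, define
\begin{equation}\label{eq:Psi}
 \Psi^\eps_{\xi,b}(h)
 =\bigl(\Omega+\eps\,b\wedge\xi,\
 (I+\eps z\otimes\xi)^TG\,(I+\eps z\otimes\xi)\bigr),
 \qquad z=z_h(\cdot\,;\xi,b).
\end{equation}
The formula is modeled on the finite-amplitude plane waves of Craik and
Criminale \cite{CC}.  Since $z\perp\xi$, the matrix $I+\eps z\otimes\xi$ has
determinant one.  So $\Psi^\eps_{\xi,b}$ maps $\cH$ to $\cH$, analytically
in $(\eps,h)\in\R\times\cH$.  It leaves $\Pi_\xi\Omega\Pi_\xi$ and
$\Pi_\xi G\Pi_\xi$ unchanged, and hence also $z$.  Using
$(z\otimes\xi)^2=0$, we get the group law
\[
 \Psi^{\eps}_{\xi,b}\circ\Psi^{\eps'}_{\xi,b}=\Psi^{\eps+\eps'}_{\xi,b}.
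\]
For an analytic map $Q$ on $\cH$, put
\[
 \partial_{\xi,b}Q(h)
 =\frac{\mathrm d}{\mathrm d\eps}\Big|_{\eps=0}Q(\Psi^\eps_{\xi,b}h).
\]
This map is again analytic.  Let $\sQ$ be the countable family obtained from
$\sQ_0$ by finitely many applications of the operators $\partial_{e_i,e_j}$,
$i\ne j$.

\begin{proposition}[Finite order of vanishing]
\label{prop:finite-order}
For every $h\in\cH$ and $0<t\le T$, there is $Q\in\sQ$ with $Q(h)(t)\ne0$.
\end{proposition}

\begin{proof}
Finitely many of the flows $\Psi_{e_i,e_j}$ carry $h$ to a history covered
by Lemma~\ref{lem:model}.  If $d\ge3$, they add arbitrary multiples of the
matrices $e_j\wedge e_i$ to $\Omega$, so we can reach $\Omega=e_2\wedge e_1$.
If $d=2$, then $z(t;e_2,e_1)=ce_1$ with $c=\int_0^tG_{11}^{-1}\dd\tau>0$.
The flow $\Psi^\eps_{e_2,e_1}$ replaces $G_{12}(t)$ by
$G_{12}(t)+\eps cG_{11}(t)$, which is nonzero for a suitable $\eps$.

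Denote the flows used by $\Psi_1,\dots,\Psi_r$ and the corresponding
derivatives by $\partial_{(1)},\dots,\partial_{(r)}$.  For some
$Q_0\in\sQ_0$, the real-analytic function
\[
 \R^r\ni(\eps_1,\dots,\eps_r)\longmapsto
 Q_0\bigl(\Psi_1^{\eps_1}\circ\dots\circ\Psi_r^{\eps_r}(h)\bigr)(t)
\]
is not identically zero.  Some partial derivative of it, of order
$(n_1,\dots,n_r)$, is therefore nonzero at the origin.  By the group law,
that derivative equals
$\bigl(\partial_{(r)}^{n_r}\cdots\partial_{(1)}^{n_1}Q_0\bigr)(h)(t)$.
\end{proof}

\subsection{A martingale profile}

For $x=(x_0,\dots,x_m)\in\R^{m+1}$, let $\osc x=\sum_j|x_j-x_0|$.  The
symbol $\E$ denotes expectation, or the mean over the torus
$\mathbb T^M=(\R/2\pi\Z)^M$.  The next lemma is a special case of the
results in \cite{KK,KSW}.  We include its short proof.

\begin{lemma}[Large motion near the diagonal]
\label{lem:martingale}
Let $m\ge1$ and $R>0$.  There are an integer $M$, indices
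$j(1),\dots,j(M)\in\{0,\dots,m\}$, and real trigonometric polynomials
$\Delta_l(\theta_1,\dots,\theta_l)$, $1\le l\le M$, such that $\Delta_l$ has
mean zero in $\theta_l$ and $\alpha=\sum_l\Delta_le_{j(l)}$ satisfies
\[
 \E|\alpha_0|>R,
 \qquad \E\osc\alpha<1.
\]
\end{lemma}

\begin{proof}
Let $r_1,r_2,\dots$ be independent symmetric signs, and let $j(l)\equiv l$
modulo $m+1$.  Call a finite sum
$\alpha=\sum_lc_l(r_1,\dots,r_{l-1})\,r_l\,e_{j(l)}$ a \emph{walk}.  Put
\[
 g(x)=R\osc x-|x_0|,
 \qquad f(x)=\inf_{\alpha\text{ walk}}\E g(x+\alpha).
\]
We claim that $f(0)<0$.  Suppose not, so that $f(0)=0$.  Since $g$ is
Lipschitz, $f$ is finite and Lipschitz.  Also $f\le g$ and $f(cx)=|c|f(x)$
for real $c$.  A step $\pm se_j$ followed by one of two walks, according to
the sign, is a walk after zero steps are inserted.  Hence
$2f(x)\le f(x+se_j)+f(x-se_j)$, and $f$ is convex in each variable.

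For $s\ge0$, convexity gives
$f(x+se_0)\le(1-\kappa)f(x)+f(\kappa x+se_0)$ for $0<\kappa<1$.  Letting
$\kappa\to0$ yields $f(x+se_0)\le f(x)+sf(e_0)$.  So the limit
\[
 f_0(x)=\lim_{K\to\infty}\bigl(f(x+Ke_0)-Kf(e_0)\bigr)
\]
is a nonincreasing one, and it is finite because $f$ is Lipschitz.  The
function $f_0\le f$ is Lipschitz, positively homogeneous of degree one, and
convex in each variable.  Moreover, $f_0(x+se_0)=f_0(x)+sf(e_0)$ for all
real $s$.  Repeat the operation with $e_1,\dots,e_m$.  Each step preserves
the earlier identities, so we arrive at a linear function below $f$.  As $f$
is even, this implies $f\ge0$.  But $f(1,\dots,1)\le g(1,\dots,1)=-1$.  This
proves the claim.

Thus some walk has $\E|\alpha_0|>R\,\E\osc\alpha$, and a multiple of it
satisfies the two required inequalities.  Realize $r_l$ as
$\operatorname{sgn}\cos\theta_l$, and replace each increment by a Fej\'er
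mean of high order.  The strict inequalities persist.
\end{proof}

\section{High-frequency waves and their realization}
\label{sec:waves}

\begin{proposition}[Wave realization]
\label{prop:wkb}
Let $u_0\in\cY$ be smooth near the closed ball $\overline B$, and suppose
that $[0,T]\subset I(u_0)$.  Let $\chi\in C_c^\infty(B)$ be real, let
$\nu\ge2$, and let
\[
 V(y)=\Rea\sum_nc_nb_ne^{\ii\xi_n\cdot y}
\]
be a finite sum, where $c_n\in\mathbb C$ and the $(\xi_n,b_n)$ are waves.
At $x=\Phi_t(q)$, define
\[
 S_n(t,x)=\xi_n\cdot q,
 \qquad a_n(t,x)=\chi(q)F(t,q)\,\dot z_{h(q)}(t;\xi_n,b_n).
\]
There are a ball $B_1\Supset B$ and fields
$v_0^\lambda\in C^\infty_{c,\sigma}(B)$, tending to zero in $\cY$ as
$\lambda\to\infty$, such that the solution $u^\lambda$ with datum
$u_0+v_0^\lambda$ satisfies, for every $j\ge0$,
\begin{equation}\label{eq:wkb}
 \sup_{0\le t\le T}
 \Bigl\|D^j\Bigl(u^\lambda-u-\lambda^{-\nu}\Rea\sum_nc_na_ne^{\ii\lambda S_n}
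 \Bigr)\Bigr\|_{L^\infty(\Phi_t(B_1))}=o(\lambda^{j-\nu}).
\end{equation}
At $t=0$, the leading term in \eqref{eq:wkb} is
$\lambda^{-\nu}\chi(x)V(\lambda x)$.
\end{proposition}

\begin{proof}
\emph{Step 1: an approximate solution.}
Drop the index $n$ for the moment.  We have
$(\partial_t+u\cdot\nabla)S=0$ and $\nabla S=F^{-T}\xi$, so
$a\cdot\nabla S=\chi\,\dot z\cdot\xi=0$.  Along a trajectory,
$\dot F=(Du)F$ and $F^Ta=\chi G\dot z$.  By \eqref{eq:cauchy},
\[
 F^T\bigl(\dot a+(Du)a\bigr)
 =\frac{\mathrm d}{\mathrm dt}(F^Ta)+F^T\omega a
 =\chi\frac{\mathrm d}{\mathrm dt}\bigl(G\dot z+\omega_0z\bigr).
\]
The right side is parallel to $\xi$ by \eqref{eq:z}.  Therefore
\begin{equation}\label{eq:amplitude}
 (\partial_t+u\cdot\nabla)a+(Du)a=\gamma\nabla S
\end{equation}
for a scalar function $\gamma$, smooth in $x$ and supported in
$\Phi_t(\supp\chi)$.  The divergence of a skew-symmetric matrix is a
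divergence-free field, and
\[
 \diver\Bigl(\frac{a\wedge\nabla S}{\ii\lambda|\nabla S|^2}\,
 e^{\ii\lambda S}\Bigr)=(a+\lambda^{-1}a')e^{\ii\lambda S}.
\]
Here $a'$ is independent of $\lambda$, supported in $\Phi_t(\supp\chi)$,
smooth in $x$, and $C^1$ in $t$.  Set
\[
 v=\lambda^{-\nu}\Rea\sum_nc_n(a_n+\lambda^{-1}a_n')e^{\ii\lambda S_n},
 \qquad v_0^\lambda=v(0),
 \qquad \tilde u=u+v.
\]
Since $G(0)=I$, we have $a_n(0)=\chi b_n$, which gives the last assertion.

The material derivative does not act on the phases.  By
\eqref{eq:amplitude} and the identity
\[
 \gamma\nabla S\,e^{\ii\lambda S}
 =\nabla\Bigl(\frac{\gamma e^{\ii\lambda S}}{\ii\lambda}\Bigr)
  +O(\lambda^{-1}),
\]
the field $\partial_tv+u\cdot\nabla v+v\cdot\nabla u$ is a gradient up to an
error $O(\lambda^{-\nu-1})$.  Also
$v\cdot\nabla v=O(\lambda^{1-2\nu})=O(\lambda^{-\nu-1})$, because $\nu\ge2$.
All these terms are supported in a fixed compact set.  Hence
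\[
 \partial_t\tilde u+\mathbb P(\tilde u\cdot\nabla\tilde u)=\mathbb Pf,
 \qquad \sup_{0\le t\le T}\|f(t)\|_{L^p}\le C\lambda^{-\nu-1}.
\]

\emph{Step 2: the error in $L^p$.}
We have $\|v_0^\lambda\|_{W^{j,p}}\le C_j\lambda^{j-\nu}$ for all $j$.  By
interpolation, $\|v_0^\lambda\|_\cY\le C\lambda^{3/2-\nu}\to0$.  For large
$\lambda$, Proposition~\ref{prop:flow} shows that $u^\lambda$ exists on
$[0,T]$ and is bounded in $C([0,T];\cY)$.  Let $w=u^\lambda-\tilde u$.  Since
$\diver(u^\lambda\cdot\nabla w)=\diver(w\cdot\nabla u^\lambda)$,
\[
 \partial_tw+u^\lambda\cdot\nabla w
 =(I-\mathbb P)(w\cdot\nabla u^\lambda)
  -\mathbb P(w\cdot\nabla\tilde u+f),
 \qquad w(0)=0.
\]
The gradients of $u^\lambda$ and $\tilde u$ are uniformly bounded, and
$\mathbb P$ is bounded on $L^p$.  Gronwall's inequality gives
$\|w(t)\|_{L^p}\le C\lambda^{-\nu-1}$ on $[0,T]$.

\emph{Step 3: derivatives of the error.}
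Choose balls $B\Subset B_1\Subset B_2\Subset B_3\Subset B_4$ such that $u_0$
is smooth near $\overline{B_4}$.  For large $\lambda$, the flow
$\Phi^\lambda$ of $u^\lambda$ satisfies
$\Phi_t(B_2)\subset\Phi_t^\lambda(B_3)$ on $[0,T]$.  Lemma~\ref{lem:local},
applied to $u$ and to $u^\lambda$, yields
\[
 \|w(t)\|_{W^{m,p}(\Phi_t(B_2))}\le C_m\lambda^{m-\nu}
 \qquad(m\ge\nu).
\]
Take $m>2j+1$, and put $\kappa=(j+d/p)/m=(j+\frac12)/m<\frac12$.  The
Gagliardo--Nirenberg inequality on balls of a fixed small radius gives
\[
 \|D^jw(t)\|_{L^\infty(\Phi_t(B_1))}
 \le C\lambda^{-(\nu+1)(1-\kappa)}\lambda^{(m-\nu)\kappa}
 =C\lambda^{j-\nu-\frac12+\kappa}=o(\lambda^{j-\nu}).
\]
The correctors $a_n'$ contribute $O(\lambda^{j-\nu-1})$.  This proves
\eqref{eq:wkb}.
\end{proof}

We record the effect on $\cT$.  By \eqref{eq:z},
$(G\dot z)\wedge\xi=(b-\omega_0z)\wedge\xi$, so
\[
 a\wedge\nabla S=\chi\,F^{-T}\bigl((b-\omega_0z)\wedge\xi\bigr)F^{-1}.
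\]
When $\nu=k$, it follows from \eqref{eq:Y} and \eqref{eq:wkb} that
\begin{equation}\label{eq:output}
 \cT(u^\lambda-u)(t,\Phi_t(q))
 =\chi(q)\,L_{t,q}\Rea\sum_n\ii^kc_n\,Y_{h(q)}(\xi_n,b_n)(t)\,
 e^{\ii\lambda\xi_n\cdot q}+o(1),
\end{equation}
uniformly on $[0,T]\times B$.  Here $L_{t,q}=F\otimes(F^{-T})^{\otimes k}$ if
$d=2$, and $L_{t,q}=(F^{-T})^{\otimes(k+1)}$ if $d\ge3$.  In both cases
$L_{t,q}^{-1}$ is uniformly bounded.

\section{Norm inflation on time intervals}
\label{sec:inflation}

\subsection{Two families of open sets}

Let $\cZ=\bar u_0+\cX^k(\cO)$, a complete metric space.  Fix $T>0$, a compact
interval $J\subset(0,T]$, and a ball $B\Subset\cO$.  Let $\cZ_T$ be the open
set of $u_0\in\cZ$ with $[0,T]\subset I(u_0)$.  For $Q\in\sQ$ and
$N\in\mathbb N$, define
\begin{align*}
 \cD(Q)&=\{u_0\in\cZ_T:\text{for each $t\in J$ there is $q\in B$ with }
 Q(h(q))(t)\ne0\},\\
 \cE(N)&=\{u_0\in\cZ_T:|\cT u(t)|(\Phi_t(B))>N\text{ for each }t\in J\}.
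\end{align*}

\begin{lemma}[Openness]
\label{lem:open}
The sets $\cD(Q)$ and $\cE(N)$ are open in $\cZ$.  If $u_0\in\cD(Q)$, there
is a nonnegative $\chi\in C_c^\infty(B)$ with
\begin{equation}\label{eq:chi}
 \min_{t\in J}\int\chi(q)\,|Q(h(q))(t)|\dd q>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_0\in\cD(Q)$.  By compactness of $J$, there are $q_1,\dots,q_r\in B$
with $\min_{t\in J}\sum_i|Q(h(q_i))(t)|>0$.  This inequality survives small
changes of $u_0$.  Any nonnegative $\chi\in C_c^\infty(B)$ that is positive
at the points $q_i$ satisfies \eqref{eq:chi}.

Next let $(u_0^n,t_n)\to(u_0,t)$ in $\cZ_T\times J$.  Then $u^n(t_n)\to u(t)$
uniformly, and each compact subset of $\Phi_t(B)$ lies in $\Phi^n_{t_n}(B)$
for large $n$.  So $|\cT u(t)|(\Phi_t(B))$ is jointly lower semicontinuous in
$(u_0,t)$.  As $J$ is compact, $\cE(N)$ is open.
\end{proof}

By Lemmas~\ref{lem:smoothing} and \ref{lem:open}, the data that are smooth
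near $\overline B$ are dense in each $\cD(Q)$.  It is therefore enough to
approximate such data in the next two propositions.

\subsection{Lowering the order of vanishing}

\begin{proposition}[Descent]
\label{prop:descent}
Let $Q\in\sQ$, let $(\xi,b)=(e_i,e_j)$ with $i\ne j$, and put
$Q'=\partial_{\xi,b}Q$.  Then $\cD(Q')\subset\overline{\cD(Q)}$.
\end{proposition}

\begin{proof}
Let $u_0\in\cD(Q')$ be smooth near $\overline B$, and let $\chi$ satisfy
\eqref{eq:chi} for $Q'$.  Apply Proposition~\ref{prop:wkb} with
$V(y)=b\sin(\xi\cdot y)$ and $\nu=k+1$.  Then $v_0^\lambda\to0$ in $\cX^k$.
We show that $u_0+v_0^\lambda\in\cD(Q)$ for large $\lambda$.

\emph{Step 1: the perturbed histories.}
Write $z(t,q)=z_{h(q)}(t;\xi,b)$ and
\[
 \eps_\lambda(q)=\lambda^{-k}\chi(q)\cos(\lambda\xi\cdot q).
\]
The map $\Theta_t=\Phi_t^{-1}\circ\Phi_t^\lambda$ is the flow of the field
$\hat v(t,q)=F(t,q)^{-1}(u^\lambda-u)(t,\Phi_t(q))$.  By \eqref{eq:wkb} with
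$j=0,1$,
\[
 \hat v=O(\lambda^{-k-1}),
 \qquad D\hat v=\eps_\lambda\,\dot z\otimes\xi+o(\lambda^{-k})
 \qquad\text{on }[0,T]\times B_1.
\]
For $q\in B$ we get $\Theta_t(q)=q+O(\lambda^{-k-1})$.  In particular, the
phase $\lambda\xi\cdot\Theta_t(q)$ differs from $\lambda\xi\cdot q$ by
$o(1)$.  Integrating $\partial_tD\Theta=D\hat v(t,\Theta)D\Theta$ gives
\[
 D\Theta_t(q)=I+\eps_\lambda(q)\,z(t,q)\otimes\xi+o(\lambda^{-k}).
\]
Moreover,
\[
 D\Phi_t^\lambda(q)=F(t,\Theta_t(q))D\Theta_t(q)
 =F(t,q)D\Theta_t(q)+O(\lambda^{-k-1}).
\]
The perturbed initial vorticity is
$\omega_0+\eps_\lambda\,b\wedge\xi+o(\lambda^{-k})$.  Comparing with
\eqref{eq:Psi}, we find that the perturbed history is
\[
 h^\lambda(q)=\Psi_{\xi,b}^{\eps_\lambda(q)}(h(q))+o(\lambda^{-k}),
\]
uniformly for $q\in B$.  Since $Q$ is smooth near the compact set
$h(\overline B)$,
\begin{equation}\label{eq:Q-expansion}
 Q(h^\lambda(q))(t)
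 =Q(h(q))(t)+\eps_\lambda(q)\,Q'(h(q))(t)+o(\lambda^{-k}),
\end{equation}
uniformly on $[0,T]\times B$.

\emph{Step 2: detecting the oscillation.}
Take the scalar product of \eqref{eq:Q-expansion} with
$\lambda^k\chi(q)\cos(\lambda\xi\cdot q)\,Q'(h(q))(t)$ and integrate in $q$.
The map $q\mapsto h(q)$ is smooth.  Repeated integration by parts shows that
the first term on the right contributes $o(1)$, uniformly in $t$.  The
second term converges, uniformly in $t$, to
\[
 \frac12\int\chi(q)^2\,|Q'(h(q))(t)|^2\dd q.
\]
By \eqref{eq:chi}, this is bounded below on $J$ by a positive constant.  So,
for large $\lambda$ and every $t\in J$, the function
$q\mapsto Q(h^\lambda(q))(t)$ is not identically zero on $B$.
\end{proof}

\subsection{Simultaneous amplification}

\begin{proposition}[Inflation at all times of an interval]
\label{prop:inflation}
If $Q\in\sQ_0$, then $\cD(Q)\subset\overline{\cE(N)}$ for every $N$.
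\end{proposition}

\begin{proof}
Let $Q$ be the defect of the relation $(\xi_j,b_j)_{j=0}^m$.  We may assume
$m\ge1$, since otherwise $Q=0$ and $\cD(Q)$ is empty.  Let $u_0\in\cD(Q)$ be
smooth near $\overline B$.  Choose $\chi$ as in \eqref{eq:chi}, and denote
the minimum there by $\mu$.  Below, $c$ and $C$ are positive constants that
depend only on $u_0,\chi,B,T$, and the relation.  Fix $\delta,R>0$, and take
$\alpha=\sum_l\Delta_le_{j(l)}$ from Lemma~\ref{lem:martingale}.

\emph{Step 1: the profile.}
We turn the martingale into waves by a lacunary substitution, as in
\cite{Bo}.  Write $\Delta_l=\sum_n\gamma_ne^{\ii n\cdot\theta}$.  Only
frequencies $n\in\Z^M$ whose last nonzero entry is $n_l$ occur.  Thus each
$n$ that occurs determines its index $l=l(n)$, and we put $j_n=j(l(n))$.
For a transcendental number $\Lambda>1$, set
\[
 \theta(y)=\bigl(\Lambda^l\xi_{j(l)}\cdot y\bigr)_{l=1}^M,
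 \qquad \zeta_n=\sum_{l=1}^Mn_l\Lambda^l\xi_{j(l)},
\]
so that $n\cdot\theta(y)=\zeta_n\cdot y$.  The $\xi_j$ are nonzero integer
vectors, so $\zeta_n\ne0$ for every $n\in\Z^M\setminus\{0\}$.  By the
Riemann--Lebesgue lemma and density of trigonometric polynomials,
\begin{equation}\label{eq:averaging}
 \int_B\varphi(q)\,H(\theta(\lambda q))\dd q
 \longrightarrow\E H\int_B\varphi\dd q
 \qquad(\lambda\to\infty)
\end{equation}
for each $H\in C(\mathbb T^M)$.  The convergence is uniform for $\varphi$ in
compact subsets of $C(\overline B)$.

For the finitely many $n$ that occur, put
$\rho_n=n_{l(n)}\Lambda^{l(n)}$ and $\beta_n=\Pi_{\zeta_n}b_{j_n}$.  Then
\begin{equation}\label{eq:directions}
 (\zeta_n/\rho_n,\beta_n)\longrightarrow(\xi_{j_n},b_{j_n})
 \qquad(\Lambda\to\infty).
\end{equation}
Define
\[
 V(y)=\delta\sum_n\gamma_n(\ii\rho_n)^{-k}\beta_ne^{\ii\zeta_n\cdot y}.
\]
This field is real, because the terms $n$ and $-n$ are conjugate.  Its input
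and output are
\begin{align*}
 D^kV(y)&=\delta\sum_n\gamma_n\,
 \beta_n\otimes(\zeta_n/\rho_n)^{\otimes k}\,e^{\ii n\cdot\theta(y)},\\
 \Sigma_{t,q}(y)&:=\delta\sum_n\gamma_n\,
 Y_{h(q)}(\zeta_n/\rho_n,\beta_n)(t)\,e^{\ii n\cdot\theta(y)},
\end{align*}
and the second sum is real for the same reason.

The coefficients $\gamma_n$ do not depend on $\Lambda$.  By
\eqref{eq:directions}, we can fix $\Lambda$ so large that, for all $y$ and
all $(t,q)\in[0,T]\times\overline B$, these two sums are within $\delta$ of
\begin{align*}
 \delta\sum_j\alpha_j\,b_j\otimes\xi_j^{\otimes k}
 &=\delta\sum_j(\alpha_j-\alpha_0)\,b_j\otimes\xi_j^{\otimes k},\\
 \delta\sum_j\alpha_j\,Y_{h(q)}(\xi_j,b_j)(t)
 &=\delta\alpha_0\,Q(h(q))(t)
  +\delta\sum_j(\alpha_j-\alpha_0)\,Y_{h(q)}(\xi_j,b_j)(t),
\end{align*}
respectively.  Here $\alpha$ is evaluated at $\theta(y)$, and the first
equality is \eqref{eq:relation}.  We obtain
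\begin{align}
 |D^kV(y)|&\le C\delta\,(1+\osc\alpha),\label{eq:cost}\\
 |\Sigma_{t,q}(y)|&\ge\delta\,|\alpha_0|\,|Q(h(q))(t)|
 -C\delta\,(1+\osc\alpha).\label{eq:gain}
\end{align}

\emph{Step 2: the initial cost.}
Apply Proposition~\ref{prop:wkb} to $V$ with $\nu=k$.  The $\cY$ norm of
$v_0^\lambda$ and its derivatives of order less than $k$ tend to zero, while
$D^kv_0^\lambda=\chi\,(D^kV)(\lambda\,\cdot)+o(1)$ uniformly.  By
\eqref{eq:averaging}, \eqref{eq:cost}, and $\E\osc\alpha<1$,
\begin{equation}\label{eq:total-cost}
 \limsup_{\lambda\to\infty}\|v_0^\lambda\|_{\cX^k}\le C\delta.
\end{equation}

\emph{Step 3: the output.}
The field $\cT u$ is bounded on the tube over $\overline B$.  So
\eqref{eq:output} and the homogeneity of $Y$ give
\[
 |\cT u^\lambda(t,\Phi_t(q))|
 \ge c\,\chi(q)\,|\Sigma_{t,q}(\lambda q)|-C-o(1)
 \qquad\text{on }[0,T]\times B.
\]
For large $\lambda$ we have $\Phi_t(\supp\chi)\subset\Phi_t^\lambda(B)$ on
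$[0,T]$.  Integrate over $\supp\chi$, using that $\Phi_t$ preserves volume.
The functions $\chi\,|Q(h(\cdot))(t)|$, $t\in J$, form a compact subset of
$C(\overline B)$.  Hence \eqref{eq:averaging} and \eqref{eq:gain} give
\[
 \liminf_{\lambda\to\infty}\ \inf_{t\in J}
 |\cT u^\lambda(t)|(\Phi_t^\lambda(B))
 \ge c\,\delta\,(R\mu-C)-C.
\]
Given $\delta$, choose $R$ so that the right side exceeds $N$.  Then
$u_0+v_0^\lambda\in\cE(N)$ for large $\lambda$.  Since $\delta$ is
arbitrary, \eqref{eq:total-cost} shows that $u_0\in\overline{\cE(N)}$.
\end{proof}

\section{Condensation to a single datum}
\label{sec:condensation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$, the endpoints of $J$, and the center and radius of $B\Subset\cO$
range over rational values.  Together with $Q\in\sQ$ and $N\in\mathbb N$,
these choices give countably many open sets $\cD(Q)$ and $\cE(N)$.  The
boundary of an open set is closed and nowhere dense.  By Baire's theorem,
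the complement $\cG_+$ of the union of all these boundaries is a dense
$G_\delta$ subset of $\cZ$.  A point of $\cG_+$ that lies in the closure of
one of the sets lies in the set itself.

Let $u_0\in\cG_+$, let $0<t\in I(u_0)$, and let $U$ be an open set meeting
$\Phi_t(\cO)$.  Choose a rational $T>t$ in $I(u_0)$ and a rational ball
$B\Subset\cO$ with $\Phi_t(B)\subset U$.  Let $q$ be its center.
Proposition~\ref{prop:finite-order} gives $Q\in\sQ$ with $Q(h(q))(t)\ne0$.
By continuity, $Q(h(q))$ has no zero on some rational interval
$J\subset(0,T]$ containing $t$.  For these choices, $u_0\in\cD(Q)$.

The map $Q$ is obtained from some $Q_0\in\sQ_0$ by finitely many
derivatives.  Proposition~\ref{prop:descent} removes them one at a time and
shows that $u_0\in\cD(Q_0)$.  Proposition~\ref{prop:inflation} then gives
$u_0\in\cE(N)$ for every $N$.  Therefore
\[
 |\cT u(t)|(U)\ge|\cT u(t)|(\Phi_t(B))=\infty.
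\]
This is (i) when $d=2$ and (ii) when $d\ge3$, and (ii) implies (i).

For negative times, note that $-u(-t)$ solves \eqref{eq:euler} with datum
$-u_0$ and flow $\Phi_{-t}$.  Let $\cG_-$ be the set constructed as above
for the background $-\bar u_0$.  Then $\cG=\cG_+\cap(-\cG_-)$ has all the
stated properties.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:plane} and \ref{cor:vorticity}]
By \eqref{eq:embedding}, Corollary~\ref{cor:plane} and the first assertion
of Corollary~\ref{cor:vorticity} are special cases of
Theorem~\ref{thm:main}.

For the remaining assertion, take $d=3$, $k=4$, and $\cO=\R^3$.  Replace
$\cZ$ by the Banach space of divergence-free vorticities in $W^{3,1}(\R^3)$,
identified with their Biot--Savart velocities.  Apart from completeness, the
proof of Theorem~\ref{thm:main} used three properties of $\cZ$, and each
still holds.  First, the space embeds continuously in $\cY$: the velocity is
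in $L^6$ because $\omega_0\in L^2$, and its gradient is in $B^{1/2}_{6,1}$
by \eqref{eq:embedding}.  Second, it contains $C^\infty_{c,\sigma}$, on which
its norm is controlled by that of $\cX^4$.  Third, smooth data are dense, by
mollification.
\end{proof}

\appendix

\section{Local estimates}
\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:smoothing}]
Let $\Gamma$ be the fundamental solution of the Laplacian, and put
\[
 A_{ij}=\partial_j\Gamma*u_{0,i}-\partial_i\Gamma*u_{0,j}.
\]
The matrix $A$ is skew-symmetric and $\diver A=u_0$.  Split $\nabla\Gamma$
into an integrable part and a smooth part with all derivatives bounded.
Since $u_0\in L^1$, this shows that $A$ is locally in
$W^{k,1}\cap B^{3/2}_{p,1}$.  Take $\varphi\in C_c^\infty(\cO)$ equal to one
near $\overline B$, and denote mollification by a superscript $\eps$.  The
field
\[
 v_\eps=\diver\bigl(\varphi(A^\eps-A)\bigr)
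 =\varphi(u_0^\eps-u_0)+(A^\eps-A)\nabla\varphi
\]
belongs to $\cX^k(\cO)$ and tends to zero there.  Near $\overline B$, we
have $u_0+v_\eps=u_0^\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Assume first that $u_0\in W^{j,p}(\R^d)$ for all $j$, so that $u$ is smooth.
Choose $\eta_0\in C_c^\infty(B')$ with $0\le\eta_0\le1$ and $\eta_0=1$ near
$\overline B$.  The function $\eta=\eta_0\circ\Phi_t^{-1}$ is transported by
$u$.  Its Lipschitz constant is bounded by some $L\ge1$ with the dependence
allowed in the statement.

At a fixed time, Vitali's lemma gives a covering of $\{\eta>0\}$ by balls
$K$, with centers $x_K$ and radii $r=\eta(x_K)/(4L)$, whose doubles $2K$
have bounded overlap.  On $2K$, the function $\eta$ is comparable to $Lr$.
Let $n\ge1$ and $i+j=n$.  The interior estimate for $\Delta u=\diver\omega$
and the Gagliardo--Nirenberg product estimate, scaled to $K$, read
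\begin{align*}
 r^n\|D^{n+1}u\|_{L^p(K)}
 &\le C\bigl(r^n\|D^n\omega\|_{L^p(2K)}+\|Du\|_{L^p(2K)}\bigr),\\
 r^n\bigl\||D^{i+1}u|\,|D^{j+1}u|\bigr\|_{L^p(K)}
 &\le C\|Du\|_{L^\infty}
 \bigl(r^n\|D^{n+1}u\|_{L^p(K)}+\|Du\|_{L^p(K)}\bigr).
\end{align*}
Put $X(t)=\|\eta^nD^n\omega\|_{L^p}$.  The $\cY$ norm controls
$\|Du\|_{L^\infty}$ and $\|Du\|_{L^p}$.  Summing $p$th powers over the
covering therefore gives
\begin{equation}\label{eq:weighted}
 \|\eta^nD^{n+1}u\|_{L^p}
 +\sum_{i+j=n}\bigl\|\eta^n|D^{i+1}u|\,|D^{j+1}u|\bigr\|_{L^p}
 \le C(1+X).
\end{equation}
Differentiate the vorticity equation
\[
 (\partial_t+u\cdot\nabla)\omega=-\omega\,Du-(Du)^T\omega
\]
$n$ times.  We find that $(\partial_t+u\cdot\nabla)(\eta^nD^n\omega)$ is a
sum of terms bounded by $C\eta^n|D^{i+1}u|\,|D^{j+1}u|$ with $i+j=n$.  Hence
$X'\le C(1+X)$.  Gronwall's inequality and \eqref{eq:weighted}, used for
$1\le n\le m-1$, give the estimate on the set $\{\eta=1\}$.

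For general $u_0$, apply this to the mollified data.  By
Proposition~\ref{prop:flow}, their solutions converge to $u$ in
$C([0,T];\cY)$, and the corresponding sets $\{\eta=1\}$ eventually contain
$\Phi_t(B)$.  Weak lower semicontinuity of the $W^{m,p}$ norm completes the
proof.
\end{proof}

\end{document}
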